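\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\ee{\varepsilon}
\def\curl{\mathop{\rm curl}}
\def\dv{\mathop{\rm div}}
\def\G{\mathcal G}
\def\U{\mathcal U}
\def\eop{\hfill$\square$\medskip}

\begin{document}
\title{The exact range of the Liouville theorem for Beltrami flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} We construct a smooth nonzero Beltrami flow in $\R^3$ which belongs to $L^p$ for all $0<p<2$. Thus the Liouville theorem holds in $L^p$ exactly for $2\le p\le 3$. For flows vanishing at infinity we show that its hypotheses are needed on two Cartesian components only.

\section{Introduction}

The velocity $v$ of a steady ideal fluid filling $\R^3$ obeys the Euler equations $v\times\curl v=\nabla b$, $\dv v=0$, where $b$ is the Bernoulli function. If $b$ is constant they reduce to
\begin{equation}\label{bel}
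v\times\curl v=0,\qquad \dv v=0 .
\end{equation}
By a Beltrami flow we mean a solution $v\in C^1(\R^3)$ of \eqref{bel}; see [AK] for background.

Nadirashvili [N] proved that a Beltrami flow is zero if $v\in L^p(\R^3)$, $2\le p\le3$, or if $v=o(1/|x|)$. Chae and Constantin [CC] found another proof for most of these cases. Chae and Wolf [CW] showed that it suffices to have $\int_{|x|=R}|v_T|^2\to0$ along a sequence $R\to\infty$, where $v_T$ is the part of $v$ tangent to the sphere. Averaged conditions on $v_T$ are given in [WZ]. In the other direction, there are nonzero Beltrami flows with $v=O(1/|x|)$, [EP], so the theorem fails for $p>3$.

For $p<2$ the only result known to us is in [CC]. It requires $p\ge6/5$ and $\curl v=\lambda v$ with $\lambda\in L^{6p/(5p-6)}$. A smaller exponent means faster decay, and one might expect the theorem to hold for all $p\le 3$. This is not so.

\medskip
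{\bf Theorem 1.} {\it Let $0<p<\infty$. Zero is the only Beltrami flow in $L^p(\R^3)$ if and only if $2\le p\le3$.

More generally, let $\Phi$ be nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$, with $\Phi(2t)\le C\Phi(t)$. Let $0\le\Phi(t)\le Ct^\kappa$ on $[0,1]$ for some $\kappa>0$, and let $\Phi(t)/t^2$ be monotone on $(0,1]$ and on $[1,\infty)$. Then zero is the only Beltrami flow with $\int\Phi(|v|)dx<\infty$ if and only if}
\begin{equation}\label{crit}
\int_0^1\frac{\Phi(t)}{t^4}\,dt=\infty\qquad\mbox{and}\qquad\lim_{t\to\infty}\frac{\Phi(t)}{t^2}>0 .
\end{equation}

The sufficiency of \eqref{crit} could also be deduced from the formulas of [CW]. We prove it in a stronger form, in which a rate of decay is imposed only on $v_h=(v_1,v_2)$.

\medskip
{\bf Theorem 2.} {\it Let $v$ be a Beltrami flow such that
\begin{equation}\label{mean}
\liminf_{R\to\infty}R^{-3}\int_{|x|<R}v_3^2\,dx=0 .
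\end{equation}
Then $v\equiv0$ in each of the following cases:

{\rm(a)} $\int_{|x|<R}|v_h|^2dx=o(R)$ as $R\to\infty$;

{\rm(b)} $\int\Phi(|v_h|)dx<\infty$, where $\Phi(0)=0$, $\Phi(t)/t^2$ is positive and nondecreasing, $\Phi(2t)\le C\Phi(t)$ and $\int_0^1\Phi(t)t^{-4}dt=\infty$.}

\medskip
This covers $v_h=o(1/|x|)$ and $v_h\in L^p$, $2\le p\le3$. The constant flow $(0,0,1)$ shows that \eqref{mean} cannot be dropped. We do not know whether one component would suffice.

The main part of the paper is the proof that the second condition in \eqref{crit} is necessary.

\medskip
{\bf Theorem 3.} {\it Let $\Phi\ge0$ be nondecreasing, $\Phi(t)\le Ct^\kappa$ on $[0,1]$ for some $\kappa>0$, and $\Phi(t)=o(t^2)$ as $t\to\infty$. There is a nonzero axisymmetric Beltrami flow $v\in C^\infty(\R^3)$, with $\curl v=\lambda v$ and $\lambda\in C^\infty(\R^3)$, such that
$$\int\Phi(|v|)\,dx<\infty\qquad\mbox{and}\qquad v\in L^p(\R^3)\ \mbox{ for all }\ 0<p<2 .$$
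Moreover $|v(x)|\le C_k|x|^{-k}$ for every $k$ on the set $|x_3|\ge e^{-|x|}$.}

\medskip
Thus finiteness of the energy cannot be relaxed even to finiteness of $\int|v|^2/\log(2+|v|)$.

Our flow consists of infinitely many thin concentric vortex rings in the plane $x_3=0$, with alternating circulations. If $v$ is read as a magnetic field, each ring tends to expand and neighbouring rings repel. The chain can therefore be in equilibrium, with a pressure that grows outwards. Weak rings placed close together transmit the same pressure as strong rings far apart, but their field is confined to a thinner layer. So the infinite energy required by [N] can be stored in a set of very small measure.

The planar model for such a layer is the row of counter-rotating vortices of [MM]. The construction of thin rings by perturbing a radial planar vortex goes back to [F]. Rings with swirl, including Beltrami rings, were obtained in [T], [A], [CZ], and finite clusters of rings in [ALW]. In the whole space those rings are held by a uniform stream at infinity, whereas ours are held only by each other.

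\section{Stress identities and vortex rings}

{\bf The stress tensor.} As in [N], we write \eqref{bel} as a linear equation for a tensor:
\begin{equation}\label{T}
\dv T=0,\qquad T=|v|^2I-2v\otimes v .
\end{equation}
Let $\mathcal E(R)=\int_{|x|<R}|v|^2dx$. Testing \eqref{T} with $x$ gives the identity of [CW],
$$\mathcal E(R)=R\int_{|x|=R}\big(|v|^2-2(v\cdot x/R)^2\big)\le R\,\mathcal E'(R).$$
Hence $\mathcal E(R)/R$ is nondecreasing, and if $v\not\equiv0$ then
\begin{equation}\label{low}
\int_{|x|=R}|v|^2\ge c>0\qquad\mbox{for large }R .
\end{equation}

{\bf Axisymmetric fields.} Let $r,\theta,z$ be cylindrical coordinates and $\xi=(r,z)$. An axisymmetric divergence free field $w=w_re_r+w_ze_z$ has the stream function $\psi=\int_0^rs\,w_z(s,z)ds$. Writing $\curl w=Je_\theta$, we have
$$\nabla\psi=r(w_z,-w_r),\qquad \partial_r^2\psi-r^{-1}\partial_r\psi+\partial_z^2\psi=-rJ .$$
Since $\curl(\Gamma e_\theta/r)=(-\partial_z\Gamma\, e_r+\partial_r\Gamma\, e_z)/r$, the divergence free field $v=w+\Gamma(\xi)e_\theta/r$ satisfies $\curl v=\lambda v$ provided that
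\begin{equation}\label{GS}
\nabla\Gamma=\lambda\nabla\psi,\qquad rJ=\lambda\Gamma .
\end{equation}
Put
$$P(\rho)=\rho^2\int_\R(w_z^2-w_r^2)(\rho,z)\,dz,\qquad Q(\rho)=2\int_{r<\rho}w_z^2\,r\,d\xi .$$
Suppose that in the cylinder $r\le\rho$ we have $w\in C^1$, $|w|\le C/(1+|z|)$, and $J$ has compact support. Multiplying the equation for $\psi$ by $2\partial_r\psi$ and integrating, we get the virial identity
\begin{equation}\label{vir}
P(\rho)-Q(\rho)=-2\int_{r<\rho}rJ\,\partial_r\psi\,d\xi .
\end{equation}

{\bf The field of a ring.} Let $H(\xi,\xi')$ be the $(r,z)$ components of the Biot--Savart integral
$$\frac{r'}{4\pi}\int_{-\pi}^{\pi}\frac{e_\theta(x')\times(x-x')}{|x-x'|^3}\,d\theta,\qquad x=(r,0,z),\quad x'=(r'\cos\theta,r'\sin\theta,z').$$
Its planar analogue is $H_0(\xi)=(z,-r)/(2\pi|\xi|^2)$. We set
$$B(\xi,\xi')=r'^{-1/2}H(\xi,\xi'),\qquad B\mu(\xi)=\int B(\xi,\xi')\,d\mu(\xi').$$
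Thus $B\mu$ is divergence free and has $J=r^{-1/2}\mu$.

\medskip
{\bf Lemma 1.} {\it Let $\delta=|\xi-\xi'|$.

{\rm(a)} $|B|\le Cr'^{-1/2}\delta^{-1}$ and $|\nabla_{\xi'}B|\le Cr'^{-1/2}\delta^{-2}$.

{\rm(b)} $|H(\xi,\xi')-H_0(\xi-\xi')|\le C(r'\delta)^{-1/2}$ for $\delta\le r'/2$.

{\rm(c)} There are functions $\Theta_n(\xi)$, $n\ge1$, each equal to $r^{1/2}$ times a polynomial, with $\Theta_n(r,0)=r^{2n-1/2}$ and the following property. For $r'\ge1/2$, $|\xi'|\le|\xi|/2$ and every $k$, the part of $B$ which is even in $z'$ equals $\sum_{n\le k}c_n(\xi)\Theta_n(\xi')+\mathcal R_k$, where}
$$|c_n|\le C_n,\qquad|\mathcal R_k|+|\nabla_{\xi'}\mathcal R_k|\le C_k|\xi'|^{2k+1}|\xi|^{-2k}.$$

{\it Proof.} In (a) and (b) we may take $\xi'=(1,0)$, by translation and scaling. Then
$$H=\frac1{4\pi}\int_{-\pi}^\pi\frac{(z\cos\theta,\,1-r\cos\theta)}{|x-x'|^3}\,d\theta,\qquad|x-x'|^2=\delta^2+4r\sin^2\frac\theta2 .$$
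We have $|B|\le C\int|x-x'|^{-2}d\theta$ and $|\nabla_{\xi'}B|\le C\int(|x-x'|^{-2}+|x-x'|^{-3})d\theta$. This gives (a), because $|x-x'|\ge\delta$ always, and $|x-x'|^2\ge c(\delta^2+\theta^2)$ for $\delta\le1/2$.

For (b), replace $\cos\theta$ by $1$ in the numerator; the error is $O(\log(1/\delta))$. Next replace $|x-x'|^2=\delta^2+\theta^2+O(\delta\theta^2+\theta^4)$ by $\delta^2+\theta^2$ and extend the integral to $\R$; the error is $O(1)$. What remains is $H_0(\xi-\xi')$.

For (c), expand $(x-x')/|x-x'|^3$ in $x'$ by Taylor's formula up to degree $2k-1$. The remainder gives $\mathcal R_k$. The term of degree $l$ is a harmonic polynomial in $x'$, and integration against $e_\theta$ keeps only its first angular mode. This mode is a multiple of $r'|\xi'|^{l-1}\mathsf P_l'(z'/|\xi'|)$, where $\mathsf P_l$ is the Legendre polynomial. For even $l$ it is odd in $z'$. For $l=2n-1$ it is even in $z'$, and $\mathsf P_l'(0)\ne0$. \eop

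{\bf The core of a ring.} Let $F(t)=F_0e^{-1/t}$ for $t>0$, $F(t)=0$ for $t\le0$, and $f=FF'$. Let $U$ be the radial solution of $-\Delta U=f(U)$ in $\R^2$ with $U(0)=1$. As a function of $\rho=|y|$ it satisfies $\rho U'=-\int_0^\rho sf(U)ds$, so $U'<0$ and $U\to-\infty$. A change of $F_0>0$ dilates $U$, and we fix $F_0$ so that $U=0$ on $|y|=1$. Put
$$D=\{|y|\le2\},\qquad \G g(y)=-\frac1{2\pi}\int_D\log|y-y'|\,g(y')\,dy' .$$
All functions on $D$ below are even in $y_2$.

\medskip
{\bf Lemma 2.} {\it There are $\eta,c>0$ and a compact convex set $\U\subset C(D)$ of Lipschitz functions with the following properties. Every $u\in\U$ is negative for $|y|\ge3/2$ and has $\int_Df(u)\ge c$. To every $E$ with $E(0)=0$ and ${\rm Lip}\,E\le\eta$ one can assign $u=u[E]\in\U$, continuously in the norm of $C(D)$, so that for some $\alpha\in\R$}
$$u=\G f(u)+E+\alpha y_1+{\rm const}.$$

{\it Proof.} Let $\mathcal C_0$ be the space of $h\in C(D)$ with $h(0)=0$ and $h(1,0)=h(-1,0)$. Let $\Pi$ be the projection onto $\mathcal C_0$ along the span of $1$ and $y_1$. The smooth map $h\mapsto\Pi(U+h-\G f(U+h))$ of $\mathcal C_0$ to itself vanishes at $0$, since $U-\G f(U)$ is radial and harmonic. Its derivative at $0$ is the identity plus a compact operator. We check that the derivative is injective.

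An element of the kernel satisfies $h=\G(f'(U)h)+\alpha y_1+{\rm const}$. Since $f'(U)=0$ for $|y|\ge1$, this formula extends $h$ to a solution of $\Delta h+f'(U)h=0$ in $\R^2$. Let $h_n(\rho)$ be its Fourier cosine coefficients. They solve
$$h_n''+h_n'/\rho-n^2h_n/\rho^2+f'(U)h_n=0,$$
and $U'$ solves this equation with $n=1$. For $n\ge2$ we have $h_n=O(\rho^n)$ at zero and $h_n=O(\rho^{-n})$ at infinity, while $|U'|$ is comparable to $\rho$ and $1/\rho$ respectively. So $g=h_n/U'$ tends to zero at both ends. As $(\rho U'^2g')'=(n^2-1)U'^2g/\rho$, the maximum principle gives $g=0$. Further, $h_0$ is a regular solution with $h_0(0)=0$, so $h_0=0$. Finally $h_1$ is a multiple of $U'$ and $h_1(1)=0$, so $h_1=0$.

By the inverse function theorem, for small $\eta$ there is a solution $u=U+h$, $h\in\mathcal C_0$, depending continuously on $E$ and as close to $U$ as we wish. The functions $\G f(u)$ and $E$ are uniformly Lipschitz, and $u(1,0)=u(-1,0)$ then bounds $\alpha$. Thus ${\rm Lip}\,u\le C_0$. Take $\U=\{u:\max|u-U|\le\delta_0,\ {\rm Lip}\,u\le C_0\}$ with $\delta_0$ small, and then choose $\eta$. \eop

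\section{Proof of Theorem 2}

Let $a_k$ and $b_k$ be the root mean squares of $v_3$ and $|v_h|$ over $\Omega_k=\{2^k\le|x|<2^{k+1}\}$. The radial function $g=1_{\Omega_k}/|\Omega_k|-1_{\Omega_{k+1}}/|\Omega_{k+1}|$ has integral zero. Hence
$$Y=x|x|^{-3}\int_0^{|x|}g(s)s^2ds$$
is a Lipschitz field which vanishes outside $\Omega_k\cup\Omega_{k+1}$, with $\dv Y=g$ and $|\nabla Y|\le C8^{-k}$. We test \eqref{T} with $(Y_1,Y_2,-Y_3)$. Since $T=v_3^2\,{\rm diag}(1,1,-1)+O(|v_h||v|)$, we get
$$|a_k^2-a_{k+1}^2|\le C(b_k+b_{k+1})(a_k+a_{k+1}+b_k+b_{k+1}).$$
It follows that $|a_k-a_{k+1}|\le C(b_k+b_{k+1})$: this is trivial if $a_k+a_{k+1}\le b_k+b_{k+1}$, and otherwise we divide by $a_k+a_{k+1}$. By \eqref{mean}, $\liminf a_k=0$, and therefore $a_k\le C\sum_{i\ge k}b_i$.

Suppose that $v\not\equiv0$. By \eqref{low}, $a_k+b_k\ge c2^{-k}$ for large $k$, and so
\begin{equation}\label{bk}
\sum_{i\ge k}b_i\ge c\,2^{-k}\qquad\mbox{for large }k.
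\end{equation}
In case (a) we have $b_i=o(2^{-i})$, which contradicts \eqref{bk}.

Consider case (b). The set where $|v_h|\ge b_i/2$ carries at least $3/4$ of $\int_{\Omega_i}|v_h|^2$. As $\Phi(t)/t^2$ is nondecreasing,
\begin{equation}\label{jen}
\int_{\Omega_i}\Phi(|v_h|)\,dx\ge3|\Omega_i|\,\Phi(b_i/2)\ge c\,8^i\Phi(b_i).
\end{equation}
So $\sum8^i\Phi(b_i)<\infty$. Choose $d>0$ such that $\Phi(st)\le Cs^d\Phi(t)$ for $s\ge1$. By \eqref{bk}, for each large $k$ there is $i\ge k$ with $b_i\ge c_12^{-k}2^{-(i-k)/d}$, where $c_1>0$ does not depend on $k$. Hence
$$8^k\Phi(c_12^{-k})\le C\sum_{i\ge k}4^{k-i}\,8^i\Phi(b_i).$$
The right side is summable in $k$. This contradicts $\int_0^1\Phi(t)t^{-4}dt=\infty$. \eop

\section{Chains of vortex rings}

Let $\Phi$ be as in Theorem 3 and $\omega(t)=\sup_{s\ge t}\Phi(s)/s^2$. Choose integers $n_1=1$, $n_{k+1}\ge2n_k$, such that $\omega(n_k^{1/32})\le e^{-k}$ for $k\ge2$. Put
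$$m_j=\Big(\sum_{k\ge1}\frac{n_k}{(n_k+j)^2}\Big)^{1/2},\qquad\Sigma_j=\sum_{i=1}^jm_i^2 .$$
Then $m_j$ decreases, $jm_j$ increases, $m_j^2\le4/j$ and $\Sigma_j\ge1/4$. Each $k$ contributes at least $1/2$ to $\sum_i m_i^2$, so $\Sigma_j\to\infty$. Also $\Sigma_j\le\sum_l\min(1,j/n_l)\le k+2$ for $n_k\le j<n_{k+1}$, and so
\begin{equation}\label{om}
\omega(j^{1/32})\le e^{2-\Sigma_j}\qquad(j\ge n_2).
\end{equation}

The rings are numbered by $j\ge N$, where $N$ is a large integer. Set
$$\Lambda_j=N\Sigma_j,\qquad d_j=\frac{m_j^2}{\Lambda_j}\le\frac1{Nj},\qquad L_N=\frac{\Lambda_N}{m_N^2},\qquad L_j=N\quad(j>N).$$
Then $L_j\ge N$ and $\sum_{i=N}^jL_im_i^2=\Lambda_j$.

A {\it configuration} consists of numbers $t_j\in[\frac1{10},10]$, functions $u_j\in\U$, and a continuous function $\sigma(r)$ which vanishes for $r\le1$ and satisfies $|\sigma|\le r^{-2}$. The $t_j$ fix the gaps between the rings and the $u_j$ fix their cores. The function $\sigma$ will serve to cancel the far field. In this section $c,C$ are absolute positive constants, and $o(1)$ tends to zero as $N\to\infty$, uniformly in $j$ and in the configuration.

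Define
$$r_N=1,\qquad\ell_j=d_jr_j,\qquad r_{j+1}=r_j+t_j\ell_j,\qquad\ee_j=e^{-L_j}\ell_j,$$
$$\xi_j=(r_j,0),\qquad D_j=\xi_j+\ee_jD,\qquad W_j=\Lambda_j^{1/2}/r_j=m_j(r_j\ell_j)^{-1/2}.$$
Put $\rho_j=(r_j+r_{j+1})/2$ and $\rho_{N-1}=1-\ell_N/2$, and let $S_j$ be the strip $\rho_{j-1}\le r\le\rho_j$.

The ratios $m_{j+1}/m_j$, $r_{j+1}/r_j$ and $\ell_{j+1}/\ell_j$ are $1+o(1)$. In particular $|r_i-r_j|\ge c\max(\ell_i,\ell_j)$ for $i\ne j$. We have
$$1+\frac{Nd_j}4\le\frac{\Lambda_{j+1}}{\Lambda_j}\le1+Nd_j,\qquad1+\frac{d_j}{10}\le\frac{r_{j+1}}{r_j}\le1+10d_j .$$
Hence, for large $N$, the sequence $W_j$ increases and
\begin{equation}\label{geo}
W_j\ge\sqrt N/2,\qquad r_j^2\le\Lambda_j/\Lambda_N\le r_j^{10N},\qquad\ell_j\le m_j^2 .
\end{equation}
So for fixed $N$ we have $r_j\to\infty$, uniformly in the configuration. For $i\le l\le2i$ we have $m_l\ge m_i/2$ and $\Sigma_l\le2\Sigma_i$, hence $\ell_l\ge\ell_i/8$. Therefore
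\begin{equation}\label{gap}
r_j-r_i\ge c\,\ell_i\min(i,j-i)\qquad(j>i).
\end{equation}

On $D_j$ we use the variable $y=(\xi-\xi_j)/\ee_j$. Let $\nu_j$ be the probability measure on $D_j$ whose density is proportional to $r^{-1/2}f(u_j(y))$. Let $s_j=\int_{r_j}^{r_{j+1}}\sigma\,dr$, so that $|s_j|\le10d_j=o(m_j)$. The field of the configuration is
\begin{equation}\label{w}
w=\sum_{j\ge N}(-1)^jm_jB(\nu_j-\nu_{j+1})+\sum_{j\ge N}s_jB\nu_j .
\end{equation}
In a cylinder $r\le\rho$, the terms with large $j$ are bounded by $C(m_j^3+|s_j|)/(1+|z|)$, by Lemma 1(a) and \eqref{geo}. Here $\sum m_j^3<\infty$ and $\sum_{j\ge n}|s_j|\le1/r_n$. So for fixed $N$ the series converge in the cylinder, uniformly in the point and in the configuration, and $(1+|z|)|w|$ is uniformly bounded there. The densities of the $\nu_j$ are Lipschitz and the tails of the series are harmonic. Hence $w\in C^1(\R^3)$, $\dv w=0$, and \eqref{vir} applies with $\rho=\rho_j$. The stream function $\psi$ of $w$ is even in $z$.

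Let $q_j$ be the total coefficient of $B\nu_j$ in \eqref{w}. Then
\begin{equation}\label{q}
|q_N|=(1+o(1))m_N,\qquad|q_j|=(2+o(1))m_j\quad(j>N).
\end{equation}
The vorticity $J$ vanishes outside the discs $D_j$, and on $D_j$
\begin{equation}\label{J}
rJ=\beta_j\ee_j^{-2}f(u_j),\qquad c\le|\beta_j|\,m_j^{-1}r_j^{-1/2}\le C,
\end{equation}
with $\beta_j=q_j/\int_Dr^{-1/2}f(u_j)dy$.

To estimate the interaction of the rings we use the norm
$$\|g\|_j=\ell_j^{1/2}\sup_{S_j}|g|+\sup_{\rho_{j-1}\le r\le\rho_j}\|g(r,\cdot)\|_{L^2(\R)} .$$

{\bf Lemma 3.} {\it For $1\le K\le N$,}
$$\sum_{|i-j|>K}m_i\|B(\nu_i-\nu_{i+1})\|_j\le CK^{-1/2}W_j,\qquad\sum_{i\ne j}|s_i|\,\|B\nu_i\|_j=o(W_j),$$
$$\|w-q_jB\nu_j\|_j\le CW_j .$$

{\it Proof.} For $\xi\in S_j$ and $i\ne j$ the distance from $\xi$ to $D_i$ is at least $c(|r_i-r_j|+|z|)$. For $|i-j|\ge2$ the same holds for the convex hull of $D_i\cup D_{i+1}$. In these two cases Lemma 1(a) gives, respectively,
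\begin{equation}\label{md}
\|B\nu_i\|_j\le\frac{Cr_i^{-1/2}}{|r_i-r_j|^{1/2}},\qquad\|B(\nu_i-\nu_{i+1})\|_j\le\frac{Cr_i^{-1/2}\ell_i}{|r_i-r_j|^{3/2}} .
\end{equation}
By \eqref{gap}, the terms of the first sum with $i<j-K$ contribute at most
$$C\sum W_i\Big(\frac{\ell_i}{r_j-r_i}\Big)^{3/2}\le CW_j\sum_{N\le i<j-K}\min(i,j-i)^{-3/2}\le CK^{-1/2}W_j .$$
Since $m_ir_i^{-1/2}$ decreases and $r_{j+K}-r_j\ge cK\ell_j$, the terms with $i>j+K$ contribute at most
$$Cm_jr_j^{-1/2}\int_{r_{j+K}}^\infty(r-r_j)^{-3/2}dr\le CK^{-1/2}W_j .$$
The second sum is at most $C\int_1^\infty r^{-2}|r-r_j|^{-1/2}dr\le C$, which is $o(W_j)$ by \eqref{geo}. For the last assertion take $K=1$. The remaining terms are multiples of $B\nu_{j-1}$, $B\nu_{j+1}$, $B\nu_{j+2}$ with coefficients $O(m_j)$, and \eqref{md} applies to them. \eop

Write $P_j=P(\rho_j)$ and $Q_j=Q(\rho_j)$. The next lemma says that the force across a gap changes sign as the gap goes from its least to its greatest width, whatever the rest of the configuration is.

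\medskip
{\bf Lemma 4.} {\it Let $N$ be large. Then $P_j>Q_j$ if $t_j=1/10$, and $P_j<Q_j$ if $t_j=10$. In every configuration $\int_{r<\rho_j}|w|^2r\,d\xi\le C\Lambda_j$.}

\medskip
{\it Proof.} We begin with $Q_j$. Let $\delta=|\xi-\xi_j|$. The density of $\nu_j$ is at most $C\ee_j^{-2}$, so $r_j^{1/2}|B\nu_j|\le C/(\ee_j+\delta)$. The annulus $4\ee_j\le\delta\le\ell_j/30$ lies in $S_j$, and on the rest of $S_j$ the $L^2(d\xi)$ norm of $r_j^{1/2}B\nu_j$ is $O(1)$. On the annulus Lemma 1(b) gives
$$r_j^{1/2}B\nu_j=H_0(\xi-\xi_j)+O\big(\ee_j\delta^{-2}+(\ell_j\delta)^{-1/2}\big).$$
The error has norm $O(1)$, and each component of $H_0$ has squared norm $L_j/4\pi+O(1)$. By Lemma 3, $\|w-q_jB\nu_j\|_{L^2(S_j)}\le Cm_jr_j^{-1/2}$. Since $L_j\ge N$,
$$2\int_{S_j}w_z^2\,r\,d\xi=(1+o(1))\frac{q_j^2L_j}{2\pi},$$
and the same holds for $w_r$.

For $r\le\rho_{N-1}$, comparison of \eqref{w} with integrals as in Lemma 3 gives $\|w(r,\cdot)\|_{L^2(\R)}\le Cm_N(1-r)^{-1/2}+C$. Hence
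$$\int_{r<\rho_{N-1}}|w|^2r\,d\xi\le Cm_N^2\log\frac2{\ell_N}+C\le Cm_N\Lambda_N^{1/2}+C=o(\Lambda_N).$$
Summing and using \eqref{q}, we obtain the last assertion of the lemma, and also
\begin{equation}\label{Q}
\frac1{2\pi}-o(1)\le\frac{Q_j}{\Lambda_j}\le\frac2\pi+o(1).
\end{equation}

We turn to $P_j$. Fix $K$, on which $o(1)$ may now depend, and compare $w$ with the planar field
$$w^0=m_jr_j^{-1/2}\sum_{i\ge N,\ |i-j|\le K}(-1)^i\big(H_0(\xi-\xi_i)-H_0(\xi-\xi_{i+1})\big).$$
Let $|i-j|\le K+1$ and $\xi=(\rho_j,\ell_js)$. By Lemma 1, the quantity $\ell_j|r_j^{1/2}B\nu_i(\xi)-H_0(\xi-\xi_i)|$ is at most $C/(1+|s|)$, and it is $o(1)$ for bounded $s$. So its norm in $L^2(ds)$ is $o(1)$. Together with Lemma 3 this gives, on the line $r=\rho_j$,
$$\|w\|_{L^2(\R)}\le CW_j,\qquad\|w-w^0\|_{L^2(\R)}\le(CK^{-1/2}+o(1))W_j .$$

In complex notation
$$w^0_z+\sqrt{-1}\,w^0_r=-\frac{m_jr_j^{-1/2}}{2\pi}\sum_i\frac{(-1)^ig_i}{\zeta-r_i},\qquad\zeta=r+\sqrt{-1}\,z,$$
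where $g_i=1$ for the first and the last index and $g_i=2$ for the others. On the line $r=\rho_j$ the integral $\int(\zeta-r_i)^{-1}(\zeta-r_l)^{-1}dz$ equals $-2\pi/(r_l-r_i)$ if $i\le j<l$. It vanishes if $r_i,r_l$ lie on the same side of the line. Squaring and integrating, we find
\begin{equation}\label{P}
\frac{P_j}{\Lambda_j}=\frac{\ell_jZ}\pi+O(K^{-1/2})+o(1),\qquad Z=\sum_{i\le j<l}\frac{(-1)^{i+l+1}g_ig_l}{r_l-r_i}.
\end{equation}
Put $h=t_j\ell_j$. Then $Z=\int_0^\infty e^{-\tau h}A_-(\tau)A_+(\tau)\,d\tau$, where
$$A_-=\sum_{i\le j}(-1)^{j-i}g_ie^{-\tau(r_j-r_i)},\qquad A_+=\sum_{l>j}(-1)^{l-j-1}g_le^{-\tau(r_l-r_{j+1})}.$$
These are alternating sums whose terms decrease away from the gap. Therefore
$$1-e^{-\tau h'}\le A_\pm\le2,$$
where $h'$ is the smaller of the neighbouring gaps $r_j-r_{j-1}$ and $r_{j+2}-r_{j+1}$. (For $j=N$ we have $A_-=1$, and only the second gap counts.)

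If $t_j=10$, then $\ell_jZ\le4\ell_j/h=2/5$. If $t_j=1/10$, then $h'\ge(1-o(1))h$, and so
$$\ell_jZ\ge(1-o(1))\,\ell_j\int_0^\infty e^{-\tau h}(1-e^{-\tau h})^2d\tau=\frac{10}3-o(1).$$
Since $2/5<1/2$ and $10/3>2$, the lemma follows from \eqref{Q} and \eqref{P} on taking first $K$ and then $N$ large. \eop

Finally we check that each core is almost planar. Define $E_j$ on $D$ by
$$E_j(y)=\beta_j^{-1}\psi(\xi_j+\ee_jy)-\G f(u_j)(y)+{\rm const},\qquad E_j(0)=0 .$$

{\bf Lemma 5.} ${\rm Lip}\,E_j=o(1)$.

\medskip
{\it Proof.} We have $\nabla E_j=\ee_j\beta_j^{-1}r(w_z,-w_r)-\nabla\G f(u_j)$. By Lemma 3 and \eqref{J}, the field $w-q_jB\nu_j$ contributes $O(\ee_j/\ell_j)=o(1)$. By Lemma 1(b), with $\xi'=\xi_j+\ee_jy'$,
$$\frac{\ee_jr}{\beta_j}\,q_jB\nu_j(\xi)=\int_D\frac r{r'}\,\ee_jH(\xi,\xi')f(u_j)\,dy'=\int_DH_0(y-y')f(u_j)\,dy'+o(1).$$
The rotation $(w_r,w_z)\mapsto(w_z,-w_r)$ turns the last integral into $\nabla\G f(u_j)$. \eop

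\section{Proof of Theorems 3 and 1}

Fix $N$ so large that Lemma 4 holds and ${\rm Lip}\,E_j\le\eta$ in every configuration. From now on constants may depend on $N$ and $\Phi$.

\medskip
{\bf The choice of $\sigma$.} We regard $\sigma$ as the measure $\sigma(r)dr$ on the line $z=0$ and put
$$\mu_j=(-1)^jm_j(\nu_j-\nu_{j+1})+s_j\nu_j-1_{[r_j,r_{j+1}]}\sigma .$$
Then $w=B\sigma+\sum B\mu_j$ for $z\ne0$. The measure $\mu_j$ is even in $z$, has mass zero and total variation at most $Cm_j$, and is supported in the disc $|\xi-\xi_j|\le11\ell_j$. As $\ell_j\le m_j^2$,
\begin{equation}\label{mu}
\Big|\int g\,d\mu_j\Big|\le Cm_j^3\max_{|\xi-\xi_j|\le11\ell_j}|\nabla g| .
\end{equation}
By \eqref{geo},
\begin{equation}\label{log}
r_j^2\le4\Sigma_j\le C\log j .
\end{equation}
Hence for every $k$ the series $\sum m_j^3r_j^k$ converges, uniformly in the configuration. So there are numbers $M_n$ such that $\sum_j|\int\Theta_nd\mu_j|\le M_n$ in all configurations.

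For a sequence $\gamma$ with $|\gamma_n|\le M_n$ we construct $\sigma_\gamma$ such that
$$\int\sigma_\gamma(r)\,r^{2n-1/2}dr=\gamma_n\qquad(n\ge1),$$
in the manner of Borel's lemma. Take $\chi_n\in C_0^\infty(1,2)$ with $\int\chi_nr^{2k-1/2}dr=\delta_{kn}$ for $1\le k\le n$, and set
$$\sigma_\gamma(r)=\sum_{n\ge1}\vartheta_nR_n^{-2n-1/2}\chi_n(r/R_n).$$
The equations for the $\vartheta_n$ are triangular with unit diagonal. So $\vartheta_n$ is a linear function of $\gamma_1,\dots,\gamma_n$, with a bound which depends on $R_1,\dots,R_{n-1}$ but not on $R_n$ or $\gamma$. Starting from $R_0=1$, choose $R_n\ge2R_{n-1}$ so large that the $n$-th term and its derivative are at most $(2R_n)^{-2n}$ for all $\gamma$. Then $|\sigma_\gamma|\le r^{-2}$, and $\sigma_\gamma,\sigma_\gamma'$ decrease faster than any power of $r$.

\medskip
{\bf The fixed point.} The set
$$\mathcal X=\prod_{j\ge N}\big([\tfrac1{10},10]\times\U\big)\times\prod_{n\ge1}[-M_n,M_n]$$
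is convex and compact in a product of Banach spaces. Each of its points defines a configuration with $\sigma=\sigma_\gamma$. We map $\mathcal X$ to itself by
$$t_j\mapsto\max\big(\tfrac1{10},\min(10,\,t_j+P_j-Q_j)\big),\qquad u_j\mapsto u[E_j],\qquad\gamma_n\mapsto-\sum_j\int\Theta_n\,d\mu_j .$$
Each of $r_j,\ee_j,s_j,\beta_j$, the density of $\nu_j$, and $\int\Theta_nd\mu_j$ is a continuous function of finitely many coordinates. The series involved converge uniformly, and the integrands of $P_j,Q_j$ are dominated by $C_j(1+|z|)^{-2}$. Hence the map is continuous. By the Schauder--Tychonoff theorem it has a fixed point, which we now fix.

If $P_j>Q_j$ at the fixed point then $t_j=10$, and if $P_j<Q_j$ then $t_j=1/10$. Lemma 4 excludes both cases, as in the Poincar\'e--Miranda theorem. So $P_j=Q_j$ for all $j$.

By Lemma 2, $u_j=\beta_j^{-1}\psi+\alpha_jy_1+{\rm const}$ on $D_j$. Since $F(u_j)$ vanishes near $\partial D$, we have $\int_Df(u_j)\partial_1u_j\,dy=0$. Thus \eqref{vir} and \eqref{J} give
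$$0=P_j-Q_j=2\sum_{i=N}^j\alpha_i\beta_i^2\ee_i^{-1}\int_Df(u_i)\,dy .$$
By induction all $\alpha_j$ vanish. Inside $D_j$ the function $\psi$ therefore solves a semilinear elliptic equation with smooth nonlinearity, and so it is smooth. Away from the support of $J$ the field $w$ is harmonic. Put
$$\Gamma=\beta_j\ee_j^{-1}F(u_j),\qquad\lambda=\ee_j^{-1}F'(u_j)\qquad\mbox{on }D_j,$$
and $\Gamma=\lambda=0$ elsewhere. These functions vanish near each $\partial D_j$, and the discs are disjoint, locally finite and away from the axis. So $\Gamma$ and $\lambda$ are smooth, and they satisfy \eqref{GS}. Hence $v=w+\Gamma e_\theta/r$ is a smooth Beltrami flow. It is not zero, because $J\not\equiv0$.

The energy of the swirl in the $j$-th ring is at most $C\beta_j^2/r_j\le Cm_j^2$. So Lemma 4 and \eqref{geo} give
\begin{equation}\label{en}
\int_{|x|<2R}|v|^2dx\le CR^{10N}\qquad(R\ge1).
\end{equation}

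{\bf Decay away from the plane.} Let $R$ be large, and let $j_R$ be the least $j$ with $r_j>R/4$. By \eqref{log},
$$\Sigma_{j_R}\ge R^2/64,\qquad j_R\ge e^{cR^2}.$$
Put $\delta_R=j_R^{-1/8}$. We claim that
\begin{equation}\label{dec}
|v|=O(R^{-\infty})\qquad\mbox{for }R\le|\xi|\le2R,\quad|z|\ge\delta_R,
\end{equation}
where $O(R^{-\infty})$ means $O(R^{-k})$ for every $k$. Since $\ell_j\le4/j_R$ for $j\ge j_R$, this region does not meet the discs $D_j$, and $v=w$ in it. Let $\chi$ be a smooth function equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. We write
$$w=B\mu+B\big((1-\chi(r/R))\sigma\big)+\sum_{j\ge j_R}B\mu_j,\qquad\mu=\chi(r/R)\sigma+\sum_{j<j_R}\mu_j .$$

The measure $\mu$ is even in $z$ and supported in $\{r\ge1/2,\ |\xi|\le R/2\}$. At the fixed point $\int\Theta_nd\sigma+\sum_j\int\Theta_nd\mu_j=0$. The parts of this sum omitted from $\mu$ are $O(R^{-\infty})$, so $\int\Theta_nd\mu=O(R^{-\infty})$ for each $n$. By \eqref{mu} and the decay of $\sigma$, the remainder in Lemma 1(c) satisfies $|\int\mathcal R_kd\mu|\le C_kR^{-2k}$. As $k$ is arbitrary, $B\mu=O(R^{-\infty})$.

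The second term is the Biot--Savart integral of the density $g=(1-\chi(r/R))\sigma r^{-1/2}e_\theta$ on the plane $x_3=0$. It is bounded by $C(\|g\|_{C^1}+\|g\|_{L^1})$, as one sees by subtracting $g(x_1,x_2)$ on the unit disc about $(x_1,x_2)$. This bound is $O(R^{-\infty})$.

By \eqref{mu} and Lemma 1(a), the third term is at most $C\delta_R^{-2}\sum_{j\ge j_R}j^{-3/2}\le Cj_R^{-1/4}$. This proves \eqref{dec}. Since $\delta_R\le e^{-2R}$ for large $R$, the last assertion of Theorem 3 follows.

\medskip
{\bf Integrability.} Put $\tau_R=j_R^{1/32}$. The part of the shell $R\le|x|\le2R$ where $|x_3|<\delta_R$ has volume at most $CR^2\delta_R$. We split it according to whether $|v|\le\tau_R$ or $|v|>\tau_R$. On the rest of the shell we use \eqref{dec} and $\Phi(t)\le Ct^\kappa$. With \eqref{en} this gives
$$\int_{R\le|x|\le2R}\Phi(|v|)\,dx\le O(R^{-\infty})+CR^2\delta_R\Phi(\tau_R)+CR^{10N}\omega(\tau_R).$$
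Here $\delta_R\Phi(\tau_R)\le Cj_R^{-1/16}$, and $\omega(\tau_R)\le Ce^{-R^2/64}$ by \eqref{om}. Summing over dyadic $R$ we get $\int\Phi(|v|)dx<\infty$. For $0<p<2$ the same estimate holds with $t^p$ in place of $\Phi(t)$ and $\tau_R^{p-2}=O(R^{-\infty})$ in place of $\omega(\tau_R)$. So $v\in L^p(\R^3)$, and Theorem 3 is proved. \eop

{\bf Proof of Theorem 1.} Suppose that the integral in \eqref{crit} converges. A multiple of the flow of [EP] satisfies $|v|\le1/(1+|x|)$, and for it $\int\Phi(|v|)dx\le4\pi\int_0^1\Phi(t)t^{-4}dt<\infty$. If the limit in \eqref{crit} is zero, Theorem 3 provides a nonzero flow.

Now let \eqref{crit} hold and $\int\Phi(|v|)dx<\infty$. If $\Phi(t)/t^2$ is nonincreasing on $(0,1]$, put $\Phi_1(t)=t^2$. Otherwise put $\Phi_1=\Phi$ on $[0,1]$ and $\Phi_1(t)=\Phi(1)t^2$ for $t\ge1$. Then $\Phi\ge c\Phi_1$, and $\Phi_1$ satisfies the conditions of Theorem 2(b). Inequality \eqref{jen}, applied to $\Phi_1$ and $v_3$, gives $a_k\to0$ and hence \eqref{mean}. By Theorem 2, $v\equiv0$.

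For $\Phi(t)=t^p$ the conditions \eqref{crit} read $p\le3$ and $p\ge2$. \eop

\bigskip
\centerline{REFERENCES}

\medskip\noindent [A] K. Abe {\it Existence of vortex rings in Beltrami flows}, Comm. Math. Phys. 391 (2022); arXiv:2008.09345.

\medskip\noindent [AK] V.I. Arnold, B.A. Khesin {\it Topological Methods in Hydrodynamics}, Springer, 1998.

\medskip\noindent [ALW] W. Ao, Y. Liu, J. Wei {\it Clustered travelling vortex rings to the axisymmetric three-dimensional incompressible Euler flows}, Physica D 434 (2022).

\medskip\noindent [CC] D. Chae, P. Constantin {\it Remarks on a Liouville-type theorem for Beltrami flows}, Int. Math. Res. Not. 2015, no. 20, 10012--10016.

\medskip\noindent [CW] D. Chae, J. Wolf {\it On the Liouville theorem for weak Beltrami flows}, Nonlinearity 29 (2016); arXiv:1506.04361.

\medskip\noindent [CZ] D. Cao, W. Zhan {\it On the steady axisymmetric vortex rings for 3-D incompressible Euler flows}, arXiv:2009.13210.

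\medskip\noindent [EP] A. Enciso, D. Peralta-Salas {\it Existence of knotted vortex tubes in steady Euler flows}, Acta Math. 214 (2015), 61--134.

\medskip\noindent [F] L.E. Fraenkel {\it On steady vortex rings of small cross-section in an ideal fluid}, Proc. Roy. Soc. London A 316 (1970), 29--62.

\medskip\noindent [MM] R. Mallier, S.A. Maslowe {\it A row of counter-rotating vortices}, Phys. Fluids A 5 (1993), 1074--1075.

\medskip\noindent [N] N. Nadirashvili {\it Liouville theorem for Beltrami flow}, Geom. Funct. Anal. 24 (2014), 916--921.

\medskip\noindent [T] B. Turkington {\it Vortex rings with swirl: axisymmetric solutions of the Euler equations with nonzero helicity}, SIAM J. Math. Anal. 20 (1989), 57--73.

\medskip\noindent [WZ] N. Wang, Z. Zhang {\it An improved Liouville type theorem for Beltrami flows}, arXiv:2107.08460.

\end{document}
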